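\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wD}{\widetilde D}
\newcommand{\ct}{\chi_{\rm top}}

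\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[Pole order filtrations and geometric genus]
{Pole order filtrations and the geometric genus of singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Hodge filtration $F$ with the pole order filtration $P$ on the top cohomology of the complement $U$ of a reduced hypersurface $D\subset\PP^n$. For a surface in $\PP^3$ with arbitrary singularities, isolated or not, we prove that $F^2H^3(U)=P^2H^3(U)$ exactly when $D$ is smooth or has geometric genus zero. The nodal case is due to Dimca and Sticlaru. We also bound the difference of the two filtrations from below, and compute it when the singularities are isolated. In higher dimensions the same criterion is proved for a class of hypersurfaces containing all those with rational singularities.
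\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix $n\geq 3$, give $S=\C[x_0,\dots,x_n]=\oplus_r S_r$ its standard grading, and let $f\in S_N$ be reduced, with partial derivatives $f_0,\dots,f_n$. Consider the hypersurface $D:f=0$ in $\PP^n$ and its complement $U$. The group $H^n(U)=H^n(U,\C)$ carries the Hodge filtration $F$ and the filtration $P$ by the order of the pole along $D$. They agree when $D$ is smooth, by Griffiths \cite{Gr}, and one always has $F^p\subset P^p$, by Deligne and Dimca \cite{DD}. M.~Saito \cite{Sa1} gave a local sufficient condition for the equality $F^p=P^p$. It is harder to show that a singularity actually separates the two filtrations in cohomology.

Dimca, Saito and Wotzlaw \cite{DSW} showed this for general one-nodal cubics ($n\geq5$) and quartics ($n\geq 3$). Dimca and Sticlaru \cite[Theorem 1.7]{DSt} proved that a singular nodal surface in $\PP^3$ satisfies $F^2H^3(U)\ne P^2H^3(U)$ if and only if $N\geq 4$. Later, Dimca and Saito \cite[Theorems 3 and 4]{DS} computed the spectra of both filtrations for nodal hypersurfaces of any dimension. For weighted homogeneous isolated singularities, Saito \cite[Theorem 2]{Sa2} proved that the pole order spectral sequence degenerates at $E_2$, so that $P$ can be computed from the Koszul complex of $f_0,\dots,f_n$. As far as we know, even in this class the surfaces with $F^2=P^2$ had not been determined.

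\begin{definition}
Let $\wD\to D$ be a resolution of singularities.

\noindent (i) The {\it geometric genus} and the {\it irregularity} of $D$ are $p_g(D)=h^0(\wD,\Omega^{n-1}_{\wD})$ and $q(D)=h^1(\wD,\OO_{\wD})$.

\noindent (ii) The {\it gap} of $D$ is $\gap(D)=\dim P^2H^n(U)-\dim F^2H^n(U)$.
\end{definition}

One has $0\leq \gap(D)\leq p_g(D)$, see Proposition \ref{duality}. Our main result removes every hypothesis on the singularities from the theorem of Dimca and Sticlaru. The surface may be non-normal or reducible.

\begin{thm}
\label{main}
Let $D$ be a reduced surface in $\PP^3$. Then $F^2H^3(U)=P^2H^3(U)$ if and only if $D$ is smooth or $p_g(D)=0$.
\end{thm}

For a nodal surface $p_g(D)=\binom{N-1}{3}$, which explains the bound $N\geq4$ in \cite{DSt}. Theorem \ref{main} has the following quantitative form.

\begin{thm}
\label{quant}
Let $D\subset \PP^3$ be an irreducible surface. Let $C_1,\dots,C_k$ be the irreducible curves in its singular locus, and $m_i$ the multiplicity of $D$ at a general point of $C_i$. Let $\Sigma_0$ be the set of isolated singular points, and $m_p$ the multiplicity of $D$ at $p\in\Sigma_0$. Then either $\gap(D)=p_g(D)$, that is $P^2H^3(U)=H^3(U)$, or
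$$\gap(D)\geq q(D)+\frac16\sum_{i=1}^k(m_i-1)\deg C_i+\frac1{12}\sum_{p\in\Sigma_0}(m_p-1).$$
\end{thm}

The second section describes the dual of $H^n(U)/P^2$ as a space of polynomials of degree $N-n-1$. For isolated singularities this gives an exact formula, which extends the nodal formula in \cite[Remark 5.2]{DSt}. Let $\J$ be the ideal sheaf generated by $f_0,\dots,f_n$, and let $\Omega_0$ be the contraction of $dx_0\wedge\dots\wedge dx_n$ with the Euler field.

\begin{thm}
\label{isolated}
Assume that $D\subset\PP^n$ has only isolated singularities. Then $p_g(D)-\gap(D)$ is the dimension of the space of all $A\in S_{N-n-1}$ such that, at each singular point $p$ with local equation $h$,
\begin{equation}
\label{localcond}
\frac{A\,\Omega_0}{f}\in \Omega^n_{\PP^n,p}+\frac{dh}{h}\wedge d\Omega^{n-2}_{\PP^n,p}
\end{equation}
as analytic germs. If $(D,p)$ is weighted homogeneous, then \eqref{localcond} means that $A\in\J_p$.
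\end{thm}

Theorems \ref{main} and \ref{quant} come from comparing two estimates, both written in terms of the class of $D$ and of its plane sections. The third section bounds $\dim H^3(U)/P^2$ from above, using an inequality for linear systems and the polar map of $f$. The fourth section bounds $p_g(D)$ from below, using Noether's formula. The two bounds agree for a smooth surface, and each singularity moves them apart.

The fifth section contains examples and the following result in arbitrary dimension.

\begin{thm}
\label{higher}
Let $D\subset\PP^n$, $n\geq3$, be a reduced hypersurface. Assume that each singular point $p$ satisfies one of the following conditions.

\noindent (i) $(D,p)$ is a rational singularity, isolated or not.

\noindent (ii) The pair $(\PP^n,D)$ is log canonical at $p$, and $p$ is not an isolated double point.

\noindent (iii) The projectivized tangent cone of $D$ at $p$ is smooth.

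\noindent Then $F^2H^n(U)=P^2H^n(U)$ if and only if $D$ is smooth or $p_g(D)=0$.
\end{thm}

In particular, a hypersurface of degree $N\geq n+1$ with rational singularities has $F=P$ on $H^n(U)$ only if it is smooth. We expect Theorem \ref{higher} to hold with no condition on the singularities, but we have proved this only for $n=3$. The statement is false for $n=2$, since $F^2=P^2$ for every nodal curve, see \cite[Example 3.1]{DSt}.

\section{Pole order filtrations, duality and K\"ahler forms} \label{sec2}

In this section $D\subset\PP^n$ is any reduced hypersurface. We use analytic sheaves, which is harmless by GAGA. Let $i:D\to\PP^n$ and $j:U\to\PP^n$ be the inclusions, $\Omega^*$ the de Rham complex of $\PP^n$, and $h$ a local equation of $D$. Write the reduced singular locus as $\Sigma=C\sqcup\Sigma_0$, where $\Sigma_0$ is its set of isolated points. Let $\I_C$ be the ideal sheaf of $C$, so that $\I_C=\OO_{\PP^n}$ if $C$ is empty.

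The map $A\mapsto\Res(A\Omega_0/f)$ identifies $S_{N-n-1}$ with $H^0(D,\omega_D)$. Let $\pi:X\to\PP^n$ be a log resolution of $D$ for which the strict transform $\wD$ is smooth, and let $\nu:\wD\to D$ be the induced map. The adjoint ideal
\begin{equation}
\label{adj}
\A=\pi_*\OO_X(K_{X/\PP^n}-\pi^*D+\wD)
\end{equation}
consists of the germs $a$ such that $\Res(a\,dx/h)$ is holomorphic on $\wD$, see \cite[9.3.E]{La}. In particular $\J\subset\A$. We put
$$V(D)=H^0(\PP^n,\I_C\J(N-n-1))\ \subset\ \Ad(D)=H^0(\PP^n,\A(N-n-1)).$$
Thus $\Ad(D)=H^0(\wD,\Omega^{n-1}_{\wD})$ has dimension $p_g(D)$.

Under Poincar\'e duality, the annihilator $(F^2)^\perp$ of $F^2H^n(U)$ is $F^{n-1}H^n_c(U)$. There are isomorphisms
\begin{equation}
\label{Fperp}
F^{n-1}H^n_c(U)\xleftarrow{\ \partial\ }F^{n-1}H^{n-1}(D)\xrightarrow{\ \nu^*\ }F^{n-1}H^{n-1}(\wD)=\Ad(D).
\end{equation}
For the first one, note that $F^{n-1}$ vanishes on $H^{n-1}(\PP^n)$ and on $H^n(\PP^n)$, because $n\geq3$. The second one follows from the Mayer--Vietoris sequence of $\nu$, because $F^{n-1}$ vanishes on the cohomology of a projective variety of dimension at most $n-2$. See \cite{PS} for these facts.

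By definition, $P^2H^n(U)$ is the image of $\HH^n(\PP^n,\cP)$, where
$$\cP=[\,\Omega^2(D)\to\Omega^3(2D)\to\dots\to\Omega^n((n-1)D)\,].$$
To find its annihilator, consider the subcomplex
$$\G=[\,\OO(-(n-1)D)\to\dots\to\Omega^{n-2}(-D)\to\Omega^{n-1}\to\Omega^n\,]$$
of $\Omega^*$, with $\G^b=\Omega^b(-(n-1-b)D)$ for $b\leq n-1$, and its quotient $\cQ=\G/\Omega^{\geq n-1}$. The wedge product is a morphism of complexes $\cP\otimes_\C\G\to\Omega^*$, and it factors through $\cP\otimes_\C\cQ$. For each $a$ the sheaves $\cP^a$ and $\cQ^{n-a}$ are Serre dual. Filtering by the degree of forms and applying the five lemma, we see that the pairing
$$\HH^n(\PP^n,\cP)\times\HH^n(\PP^n,\cQ)\to H^{2n}(\PP^n)=\C$$
is perfect. This type of duality goes back to Herrera and Lieberman \cite{HL}; see also \cite{JKSY} for the relation between pole order and K\"ahler forms.

The pairing is compatible with Poincar\'e duality through the inclusion $j_!\Omega_U^*\subset\G$. Also $\HH^n(\G)\to\HH^n(\cQ)$ is injective, since $\HH^n(\Omega^{\geq n-1})=F^{n-1}H^n(\PP^n)=0$. Hence $(P^2)^\perp$ is the kernel of $H^n_c(U)\to\HH^n(\G)$. By the exact sequence
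$$0\to j_!\Omega_U^*\to\G\to i_*i^{-1}\G\to0,$$
it consists of the classes $\partial[\gamma]$, where $\gamma\in\HH^{n-1}(D,i^{-1}\G)$ and $[\gamma]$ is the image of $\gamma$ in $\HH^{n-1}(D,i^{-1}\Omega^*)=H^{n-1}(D)$.

Let $\Omega^{n-1}_D=\Omega^{n-1}/(h\Omega^{n-1}+dh\wedge\Omega^{n-2})$ be the sheaf of K\"ahler $(n-1)$-forms on $D$. Restriction in degree $n-1$ is a morphism of complexes
\begin{equation}
\label{restr}
i^{-1}\G\to\Omega^{n-1}_D[1-n].
\end{equation}
It sends $\gamma$ to a form $\eta_\gamma\in H^0(D,\Omega_D^{n-1})$. The pull-back from $\G$ to $\Omega^*_{\wD}$ factors through \eqref{restr}, so $\nu^*[\gamma]$ is the class of the holomorphic form $\nu^*\eta_\gamma$.

Since $F^2\subset P^2$, we have $\partial[\gamma]\in(F^2)^\perp$. Thus $[\gamma]=c+u$, where $c\in F^{n-1}H^{n-1}(D)$ and $u$ comes from $H^{n-1}(\PP^n)$. The class $\nu^*u=\nu^*\eta_\gamma-\nu^*c$ has type $(n-1,0)$, and therefore vanishes. So \eqref{Fperp} carries $\partial[\gamma]$ to $\nu^*\eta_\gamma$. Denote by $\Pi(D)\subset\Ad(D)$ the space of all the forms $\nu^*\eta_\gamma$. We arrive at the following statement.

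\begin{prop}
\label{duality}
The space $H^n(U)/F^2$ is dual to $\Ad(D)$, and its quotient $H^n(U)/P^2$ is dual to the subspace $\Pi(D)$. In particular $\gap(D)=p_g(D)-\dim\Pi(D)$. Every element of $\Pi(D)$ is the pull-back of a global K\"ahler form on $D$.
\end{prop}

\begin{lem}
\label{kahler}
Let $\eta\in H^0(D,\Omega_D^{n-1})$, and let $A\in S_{N-n-1}$ be its image in $H^0(D,\omega_D)$. Then $A\in V(D)$, and $\eta$ is locally represented by sections of $\I_C\Omega^{n-1}$. Consequently
\begin{equation}
\label{gapV}
\gap(D)\geq p_g(D)-\dim V(D).
\end{equation}
\end{lem}

\begin{proof}
Put $\E=\OO(-n)^{n+1}$. The Euler sequence gives a surjection $\epsilon:\E\to T_{\PP^n}(-n-1)=\Omega^{n-1}$, whose kernel is generated by $\mathbf x=(x_0,\dots,x_n)$. Define $\phi:\E\to\OO(N-n-1)$ by $\phi(a)=\sum a_kf_k$. Let $\B\subset\ker\phi$ be the subsheaf generated by the Koszul relations $f_ke_l-f_le_k$.

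In the chart $x_0=1$ we have $f_k=\partial_kh$ for $k\geq1$ and $f_0=Nh-\sum x_k\partial_kh$. Here $\epsilon(e_k)$ is the contraction of $dx$ with $\partial_k$ for $k\geq 1$, and with $-\sum x_l\partial_l$ for $k=0$. It follows that
$$\epsilon(\B)=h\Omega^{n-1}+dh\wedge\Omega^{n-2},\qquad dh\wedge\epsilon(a)=(\phi(a)-Na_0h)\,dx.$$
Lift $\eta$ locally to a section $a$ of $\E$. The second formula shows that $\phi(a)\equiv A$ modulo $f$. Since $\phi(\mathbf x)=Nf$, we may choose the lift so that $\phi(a)=A$. By the first formula, two such lifts differ by $b+u\mathbf x$ with $b\in\B$, and applying $\phi$ gives $u=0$.

As $\B\subset\I_C\E$, the lifts glue to a global section of $\OO_C(-n)^{n+1}$. This section is zero, because $C$ is reduced and has no isolated points. Thus $a\in\I_C\E$, which proves the first two claims. The last one follows from Proposition \ref{duality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
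At a smooth point of $D$ the morphism \eqref{restr} is a quasi-isomorphism: take $h$ as a coordinate, and contract the kernel by integrating with respect to $h$. So the cohomology sheaves $\cH^k$ of $i^{-1}\G$ have finite support for $k<n-1$, and $\HH^{n-1}(D,i^{-1}\G)=H^0(D,\cH^{n-1})$.

The kernel of $\cH^{n-1}\to\omega_D$ also has finite support, so every global section of the image sheaf lifts to $\cH^{n-1}$. Hence $\Pi(D)$ consists of the sections of $\omega_D$ which are locally restrictions of closed, or equivalently exact, $(n-1)$-forms on $\PP^n$. This is automatic at smooth points, and at a singular point it is \eqref{localcond}.

The right hand side of \eqref{localcond} does not depend on $h$, and it is contained in $h^{-1}\J_p\Omega^n$. Suppose that $h$ is weighted homogeneous, with Euler field $\xi$ such that $\xi(h)=h$. The weights are positive, so every germ of $(n-1)$-form is a Lie derivative $d\iota_\xi\beta+\iota_\xi d\beta$. Since $dh\wedge\iota_\xi d\beta=h\,d\beta$, we get
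$$\J_p\Omega^n=h\Omega^n+dh\wedge\Omega^{n-1}=h\Omega^n+dh\wedge d\Omega^{n-2},$$
which is the last claim.
\end{proof}

\section{Linear systems and the polar map} \label{sec3}

By a {\it model} of $\PP^n$ we mean a smooth projective variety $X$ with a birational morphism $\pi:X\to\PP^n$. We write $H$ for all pull-backs of the hyperplane class, and $M'\preceq M$ when $M-M'$ is linearly equivalent to an effective divisor. If $M'_k\preceq M_k$ for $k=1,\dots,n$ and all these divisors are nef, then $M'_1\cdots M_n'\leq M_1\cdots M_n$.

The next inequality is an equality for the complete linear systems on $\PP^n$, and may be seen as a global analogue of Lech's inequality \cite{Le}. The device of subtracting a divisor and passing to the moving part is used in a similar way by Yuan and Zhang \cite{YZ}.

\begin{lem}
\label{linsys}
Let $M$ be a base point free divisor on a model $X$ of $\PP^n$, where $n\geq 1$. Then
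$$n!\,h^0(X,M)\leq (M+H)(M+2H)\cdots(M+nH).$$
\end{lem}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $h^0(M)$. For $n=1$ equality holds. Let $n\geq2$ and put $Q=(M+H)\cdots(M+(n-1)H)$. A general $X_0\in|H|$ is a model of $\PP^{n-1}$, so
$$n!\,h^0(X_0,M|_{X_0})\leq nH\cdot Q.$$
Since $h^0(M)\leq h^0(M-H)+h^0(M|_{X_0})$, it remains to show that $n!\,h^0(M-H)\leq M\cdot Q$. This is clear if $h^0(M-H)=0$. Otherwise, pass to a higher model on which the moving part $M'$ of $|M-H|$ is base point free. We have $h^0(M')=h^0(M-H)<h^0(M)$, because $M$ is base point free. Moreover $M'+kH\preceq M+(k-1)H$ for $k=1,\dots,n$. The induction hypothesis for $M'$ gives the claim.
\end{proof}

For the rest of this section and in the next one, $D\subset\PP^3$ is an irreducible surface of degree $N\geq 4$. Let $D'$ be a general plane section, and $g$ the genus of its normalization. For a singular point $s$ of $D'$, let $m_s$ be the multiplicity and $r_s$ the number of branches. Set
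$$\rho=\sum_s(r_s-1),\qquad \kappa=\sum_s(m_s-r_s).$$
In the notation of Theorem \ref{quant} we have
\begin{equation}
\label{rhokappa}
\rho+\kappa=\sum_i(m_i-1)\deg C_i.
\end{equation}
For $p\in\Sigma_0$, let $\mu'_p$ be the Milnor number of a general plane section of $D$ through $p$.

Choose the log resolution $\pi:X\to\PP^3$ so that
$$\J\OO_X=\OO_X(-E),\quad \I_C\OO_X=\OO_X(-E_C),\quad \m_p\OO_X=\OO_X(-E_p)\quad(p\in\Sigma_0)$$
for effective divisors $E,E_C,E_p$. If $V(D)\neq0$, we also ask that the moving part $M$ of this linear system be base point free on $X$. The divisor $L=(N-1)H-E$ is base point free, and the partial derivatives of $f$ define the polar map $\varphi:X\to\check\PP^3$, with $\varphi^*\OO(1)=\OO_X(L)$. On $\wD$ it is the Gauss map. By biduality, the {\it class}
$$N^*=L^2\cdot\wD$$
is the degree of the dual variety of $D$ if this variety is a surface, and is zero otherwise. We use two formulas of Teissier \cite{Te}:
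\begin{equation}
\label{teissier}
E_p\cdot L^2=\mu'_p,\qquad E_p\cdot L\cdot\wD=\mu'_p+m_p-1.
\end{equation}
The left hand sides are the mixed multiplicities of $(\m_p,\J,\J)$ in $\OO_{\PP^3,p}$ and of $(\m_p,\J)$ in $\OO_{D,p}$.

The divisor $B=\pi^*D-\wD-E$ is exceptional, and $\wD\sim L+H-B$. The following lemma is a form of the classical transversality of general polar curves.

\begin{lem}
\label{polar}
One has $B\cdot L^2\leq E_C\cdot L^2+\sum_{p\in\Sigma_0}\mu'_p$.
\end{lem}

\begin{proof}
Let $\Theta$ be a prime exceptional divisor with $\Theta\cdot L^2>0$, and put $W=\pi(\Theta)$. The map $\varphi|_\Theta$ is generically finite, hence an immersion at a general point $z\in\Theta$. In particular $W\subset\Sigma$, since $\varphi$ factors through $\pi$ over $\PP^3\setminus\Sigma$. Let $a,b,m$ be the orders along $\Theta$ of $h$, $\J$ and $\I_W$. The coefficient of $\Theta$ in $B$ is $a-b$, and its coefficient in $E_C+\sum E_p$ is at least $m$. In view of \eqref{teissier}, it suffices to prove that $a\leq b+m$.

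Suppose that $a>b+m$, and let $r$ be the codimension of $W$. Choose analytic coordinates $(x',x'')\in\C^r\times\C^{3-r}$ at $\pi(z)$ with $W=\{x'=0\}$. Choose coordinates $(t,u_1,\dots,u_{r-1},x'')$ at $z$ with $\Theta=\{t=0\}$. Near $z$ we can write
$$x'=t^my,\qquad (\partial h/\partial x',\partial h/\partial x'')=t^b(\xi',\xi''),$$
where the vectors $y$ and $(\xi',\xi'')$ do not vanish. Then
$$\pi^*dh=t^b\big(\xi'\cdot d(t^my)+\xi''\cdot dx''\big),$$
while $\pi^*h$ is divisible by $t^a$. The coefficients of $dt$, $du_k$ and $dx''$ give, along $\Theta$,
$$\xi'\cdot y=0,\qquad \xi'\cdot\partial y/\partial u_k=0,\qquad \xi''=0.$$
Differentiating the first equation, we get $(\partial\xi'/\partial u_k)\cdot y=0$. Thus the $r$ vectors $\xi',\partial\xi'/\partial u_1,\dots,\partial\xi'/\partial u_{r-1}$ of $\C^r$ are linearly dependent along $\Theta$.

Since $a>b$, Euler's formula shows that $\varphi$ sends a point $w\in\Theta$ near $z$ to the plane through $\pi(w)$ with conormal vector $(\xi'(w),\xi''(w))$. On the fiber $\{t=0,\ x''=0\}$ of $\Theta\to W$, the map $\varphi$ is therefore given by $u\mapsto[\xi']\in\PP^{r-1}$. We have just seen that this map is not an immersion, a contradiction.
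\end{proof}

Assume now that $V(D)\ne0$. By the definition of $V(D)$ we have $M+3H+E_C\preceq L$. Lemma \ref{linsys} gives
$$6\dim V(D)\leq M(M+3H)^2+2H^2(M+3H)\leq M\cdot L^2+2(N-1),$$
since $H^2\cdot L=N-1$. Lemma \ref{polar} gives
$$M\cdot L^2\leq (L-3H-E_C)\cdot L^2\leq (L-3H-B)\cdot L^2+\sum_p\mu'_p=N^*-4H\cdot L^2+\sum_p\mu'_p.$$
Finally, $H\cdot L^2=(N-1)^2-\sum_se_s$, where $e_s$ is the multiplicity at $s$ of the restriction of $\J$ to the plane of $D'$. This ideal contains the partial derivatives of a local equation of $D'$, so $e_s\leq\mu(D',s)=2\delta_s-r_s+1$. As $2g=(N-1)(N-2)-2\sum\delta_s$, we get $H\cdot L^2\geq 2g+N-1+\rho$. Together, these inequalities give the upper bound we need.

\begin{prop}
\label{upper}
If $D\subset\PP^3$ is irreducible and $V(D)\neq0$, then
$$6\dim V(D)\leq N^*-8g-2N+2+\sum_{p\in\Sigma_0}\mu'_p-4\rho.$$
\end{prop}

\section{The geometric genus of a singular surface} \label{sec4}

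We keep the above notation and assume that $p_g(D)>0$. Let $\tau:Y\to D$ be the minimal resolution of the normalization, $K$ the canonical class of $Y$, and $\sigma:\wD\to Y$ the induced morphism. The curve $\Gamma=\tau^{-1}(D')$ is smooth and is the normalization of $D'$, so
\begin{equation}
\label{KH}
H^2=N,\qquad K\cdot H=2g-2-N
\end{equation}
on $Y$. The divisor $K+H$ is nef. Indeed, $K$ is effective, so an irreducible curve on which $K$ is negative is a $(-1)$-curve, and such a curve is not contracted by $\tau$.

Each $p\in\Sigma_0$ is a normal point, so the reduced fiber $Z_p=\tau^{-1}(p)$ is a connected curve. Define an ideal sheaf $\rr\subset\OO_Y$ by requiring that the pull-backs of the local $2$-forms on $\PP^3$ generate $\rr\,\omega_Y$.

\begin{lem}
\label{socle}
For $p\in\Sigma_0$ one has $\rr\subset\m_p\OO_Y$.
\end{lem}

\begin{proof}
Let $x,y$ be two of the affine coordinates centered at $p$. In the local ring of $Y$ at a point of $Z_p$, write $x=ux'$ and $y=uy'$ with $x',y'$ coprime. The element $u$ is not a unit, since $x$ and $y$ vanish on $Z_p$. We have
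$$dx\wedge dy=du\wedge(x\,dy'-y\,dx')+u^2\,dx'\wedge dy'.$$
So it is enough to show that $u\,dx'\wedge dy'\in(x',y')\,\omega_Y$. This is clear if $(x',y')$ is the unit ideal. Otherwise $\OO_Y/(x',y')$ is an Artinian complete intersection, and the Jacobian determinant of $x',y'$ generates its socle, see \cite{SS}. This determinant is therefore killed by $u$.
\end{proof}

We estimate $K^2$ first. The local generators $\Res(dx/h)$ of $\omega_D$ have on $Y$ a divisor $-\Delta$, with $K+\Delta\sim(N-4)H$. Since $dx_k\wedge dx_l=\pm\,\partial_mh\,\Res(dx/h)$ for $\{k,l,m\}=\{1,2,3\}$, we have $\rr=\J\OO_Y(\Delta)$. Hence $\rr\OO_{\wD}=\OO_{\wD}(-R)$ for an effective divisor $R$, and $G=L|_{\wD}$ satisfies $G\sim\sigma^*(K+3H)-R$. It follows that
$$(K+3H)^2-N^*=R\cdot\big(\sigma^*(K+H)+G\big)+2R\cdot H.$$
The divisor in parentheses is nef, and $R\geq\sum_pE_p|_{\wD}$ by Lemma \ref{socle}. The cycle $\sigma_*(E_p|_{\wD})$ has support $Z_p$, and $K$ is nonnegative on each component of $Z_p$. Thus $E_p|_{\wD}\cdot\sigma^*(K+H)\geq K\cdot Z_p$.

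At a point of $\Gamma$ corresponding to a branch of $D'$ of multiplicity $k$, the derivatives of the coordinates along $\Gamma$ vanish to order at least $k-1$. The same then holds for $\rr\OO_\Gamma$, and hence $R\cdot H\geq\kappa$. Using \eqref{teissier}, we obtain
\begin{equation}
\label{c1}
(K+3H)^2\geq N^*+2\kappa+\sum_{p}(\mu'_p+m_p-1+K\cdot Z_p).
\end{equation}

We estimate next the Euler number of $Y$. Take a general pencil of planes and blow up its $N$ base points on $Y$. This gives a fibration over $\PP^1$ in curves $\Gamma_t$ of genus $g$, which has a section and so no multiple fiber. Put $\epsilon_t=\ct(\Gamma_t)-(2-2g)$. By \cite[III.11.4--11.5]{BHPV}, we have $\epsilon_t\geq1$ for each singular fiber, and
$$\ct(Y)+N+4g-4=\sum_t\epsilon_t.$$
The pencil contains $N^*$ distinct planes tangent to $D$ at smooth points, and these give singular fibers. None of them meets $\Sigma_0$, since the dual variety of $D$ is not a plane.

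For $p\in\Sigma_0$, the member of the pencil through $p$ is a general plane through $p$, and it contains no other point of $\Sigma_0$. By Bertini's theorem, the corresponding fiber is smooth outside $Z_p$. Over a small ball around $p$ this fiber retracts onto $Z_p$, while a nearby fiber is a smoothing of a plane curve singularity with Milnor number $\mu'_p$. So this fiber has $\epsilon_t=\ct(Z_p)-(1-\mu'_p)$. Therefore
\begin{equation}
\label{c2}
\ct(Y)+N+4g-4\geq N^*+\sum_p\big(\mu'_p-1+\ct(Z_p)\big).
\end{equation}

The curve $Z_p$ is reduced, so $\ct(Z_p)\geq2\chi(\OO_{Z_p})=-(K+Z_p)\cdot Z_p$, the difference being the sum of its Milnor numbers. As $Z_p^2<0$, we get $K\cdot Z_p+\ct(Z_p)\geq1$. Now add \eqref{c1} and \eqref{c2}, and use \eqref{KH} together with Noether's formula $K^2+\ct(Y)=12(1-q(D)+p_g(D))$. The outcome is the following lower bound.

\begin{prop}
\label{lower}
If $D\subset\PP^3$ is irreducible and $p_g(D)>0$, then
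$$6\big(p_g(D)-q(D)\big)\geq N^*-8g-2N+2+\sum_{p\in\Sigma_0}\mu'_p+\kappa+\frac12\sum_{p\in\Sigma_0}(m_p-1).$$
\end{prop}

\begin{rk}
When $D$ is normal, Proposition \ref{lower} says that $12\sum p_g(D,p)\leq\sum(2\mu_p-m_p+1)$, where $\mu_p$ is the Milnor number and $p_g(D,p)=\dim\OO_{\PP^3,p}/\A_p$. This is an inequality of the type conjectured by Durfee \cite{Du}; see \cite{KN}, \cite{En} and the recent preprint \cite{GY} on this subject. We claim no priority for that special case.
\end{rk}

\begin{proof}[Proof of Theorem \ref{quant}]
If $V(D)=0$, then $\gap(D)=p_g(D)$ by \eqref{gapV} and Proposition \ref{duality}. If $V(D)\ne0$, then $p_g(D)>0$, and Propositions \ref{upper} and \ref{lower} give
\begin{equation}
\label{final}
p_g(D)-\dim V(D)\geq q(D)+\frac{4\rho+\kappa}{6}+\frac1{12}\sum_{p\in\Sigma_0}(m_p-1).
\end{equation}
It remains to apply \eqref{gapV} and \eqref{rhokappa}.
\end{proof}

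\begin{proof}[Proof of Theorem \ref{main}]
If $D$ is smooth, then $F=P$ by \cite{Gr}. If $p_g(D)=0$, then $\gap(D)=0$ by Proposition \ref{duality}.

Conversely, let $D$ be reduced, with $\gap(D)=0$ and $p_g(D)>0$. Choose an irreducible component $D_1$ with $p_g(D_1)>0$. A holomorphic $2$-form on $\wD_1$ extends by zero to $\wD$. By Proposition \ref{duality} it comes from a K\"ahler form on $D$, and hence by restriction from a K\"ahler form on $D_1$. Lemma \ref{kahler}, applied to $D_1$, gives $\dim V(D_1)=p_g(D_1)>0$. The right hand side of \eqref{final} is positive for a singular surface, so $D_1$ is smooth.

Suppose that $D$ has another component $D_2$. Then $D_1\cap D_2$ is a curve contained in $C$. By Lemma \ref{kahler}, applied now to $D$, all holomorphic $2$-forms on $D_1$ vanish along this curve. This is impossible, since $\omega_{D_1}=\OO_{D_1}(\deg D_1-4)$ and $\deg D_1\geq4$. Hence $D=D_1$ is smooth.
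\end{proof}

\section{Some examples and the higher dimensional case} \label{sec5}

\begin{ex}
\label{examples}
(i) Let $D$ be a surface with only simple singularities. Then $\Ad(D)=S_{N-4}$, and Theorem \ref{isolated} shows that $\gap(D)$ is the number of conditions imposed on $S_{N-4}$ by the singular subscheme. For nodes this is the formula in \cite[Remark 5.2]{DSt}.

\medskip
\noindent (ii) Cones, plane arrangements and surfaces with a point of multiplicity $N-1$ have $p_g(D)=0$. So singular surfaces with $F^2=P^2$ exist in every degree $N\geq2$.

\medskip
\noindent (iii) Let $D$ be a non-normal quintic surface. As $\I_C\J\subset\I_C^2$, we have $V(D)=0$, and so $P^2H^3(U)=H^3(U)$. For instance, the union of a smooth quartic and a plane has $\gap(D)=1$.

\medskip
\noindent (iv) The quintic $D:x_0^2(x_0^3+x_1^3)+x_2^5+x_3^5=0$ has a single singular point $p=(0:1:0:0)$, of type $x^2+y^5+z^5$. Here $\A=\m_p$ and $\J_p=(x_0,x_2^4,x_3^4)$. Thus $p_g(D)=3$, the space $\Pi(D)$ is spanned by $x_0$, and $\gap(D)=2$.
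\end{ex}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $\J_2$ be the ideal sheaf generated locally by $h$ and its partial derivatives of order at most two. We claim that
\begin{equation}
\label{second}
\I_C\J_2\subset\A.
\end{equation}
At a smooth point or a rational singularity, $\A$ is the unit ideal. In case (ii), take $\pi$ in \eqref{adj} to be an isomorphism outside $\Sigma$. Near $p$ all the coefficients in \eqref{adj} are at least $-1$, so $\I_\Sigma\subset\A$. This gives \eqref{second} if $p\in C$, and also if $p\in\Sigma_0$ has multiplicity at least $3$. In case (iii) one blow-up gives a log resolution, so $\A_p=\m_p^{\max(m_p-n+1,0)}$. This ideal contains $\m_p^{m_p-2}$, and hence $\J_2$, because $n\geq3$.

As before, only one implication needs proof. Suppose that $D$ is singular, $p_g(D)>0$ and $\gap(D)=0$. Then $V(D)=\Ad(D)\neq 0$ by \eqref{gapV}. Choose a nonzero $A\in H^0(\PP^n,\A(k))$ with $k$ minimal. Then $k\leq N-n-1$ and $A\cdot S_{N-n-1-k}\subset V(D)$, so $A$ is a section of $\I_C\J(k)$. In particular $k>0$, as $D$ is singular. By the Leibniz rule and \eqref{second}, the partial derivatives of $A$ are sections of
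$$(\J+\I_C\J_2)(k-1)\subset\A(k-1).$$
One of them is nonzero, which contradicts the choice of $k$.
\end{proof}

The inclusion \eqref{second} fails in Example \ref{examples} (iv), so this short argument does not prove Theorem \ref{main}. For isolated singularities which do not satisfy \eqref{second}, a part of the third section remains available in every dimension. Put $p_g(D,p)=\dim\OO_{\PP^n,p}/\A_p$, and let $\mu_p$ be the Milnor number of $(D,p)$.

\begin{prop}
If $D\subset\PP^n$ has only isolated singularities and $N\geq n+1$, then
$$\gap(D)\geq\sum_{p\in\Sigma}\left(\binom{N-1}{n}\frac{\mu_p}{(N-1)^n}-p_g(D,p)\right).$$
\end{prop}

\begin{proof}
Put $e=N-n-1$, and define $L$ and $M$ on a model of $\PP^n$ as in the third section. Then $L^n=(N-1)^n-\sum\mu_p\geq 0$. If $V(D)\ne0$, we have $M\preceq eH$ and $M+nH\preceq L$. For $1\leq k\leq n$, the identity
$$(e+n)(M+kH)+(n-k)(eH-M)=(e+k)(M+nH)$$
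shows that $(N-1)(M+kH)\preceq(e+k)L$. Lemma \ref{linsys} now gives
$$\dim V(D)\leq\binom{N-1}{n}\frac{L^n}{(N-1)^n},$$
and this holds trivially when $V(D)=0$. Since $p_g(D)\geq\binom{N-1}{n}-\sum p_g(D,p)$, the claim follows from \eqref{gapV}.
\end{proof}

For example, fix finitely many types of isolated singularities, each satisfying $n!\,p_g(D,p)<\mu_p$. For $N$ large, every singular hypersurface of degree $N$ with only these types has $F^2\neq P^2$, whatever the number and the position of its singular points.

\end{document}
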